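\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Dz}{{\rm D}_0}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ex}{Ex}
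\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Maximizing curves with arbitrary singularities and free curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimca and Pokora showed that a plane curve of degree $2m$ with simple singularities is maximizing exactly when it is free with exponents $(m-1,m)$. We remove the hypothesis on the singularities. An exact formula for the Hodge number $h^{1,1}$ of a double plane shows that every maximizing curve is free, and tells which free curves are maximizing. The two notions coincide when the log canonical threshold is at least $1/2$, and this range is optimal. The formula holds for cyclic covers of any order of any smooth projective surface, so it also applies to plane curves of odd degree.

\medskip\noindent
\textbf{Mathematics Subject Classification (2020)} 14H50, 14J17, 14C30, 32S22
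\end{abstract}

\section{Introduction}

Let $C\subset\PP^2$ be a reduced complex curve of even degree $2m$, and let $\tX$ be the minimal resolution of the double plane branched along $C$. The exceptional curves and the pull-back of a line give independent classes in $H^{1,1}(\tX)$. If they span this space, then $\tX$ has maximal Picard number. U.~Persson \cite{Persson} exploited this for curves with ${\rm ADE}$ singularities and named such curves \emph{maximizing}. The spanning condition makes sense for every reduced curve, and we use the same name in this generality.

A curve is \emph{free} if its module of logarithmic derivations, introduced by K.~Saito \cite{KS}, is free. A.~Dimca and P.~Pokora \cite[Theorem 2.9]{DP} proved that an ${\rm ADE}$ curve of degree $2m$ is maximizing if and only if it is free with exponents $(m-1,m)$. Their proof compares two upper bounds for the total Tjurina number $\tau(C)$. M.~Janasz and I.~Le\'sniak \cite{JL} allowed simple elliptic points as well. They characterized by the value of $\tau(C)$ the free curves with exponents $(m-2,m+1)$ in this class, which they call $M$-curves, but they did not relate them to double planes. For arbitrary singularities, the closest result we know is U.~Walther's inequality \cite[Theorem 4.3]{Walther}, which bounds the failure of freeness by Hodge numbers of the Milnor fiber. See \cite{DSt,Zhang} for applications of it, and Remark \ref{rkW} for a comparison.

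Our main result, Theorem \ref{main}, assumes nothing about the singularities. It says that a reduced curve of degree $2m$ is maximizing if and only if it is free with exponents
$$(m-1-s,\;m+s),\qquad\text{where}\quad s(s+1)=\tau(C)-\sigma(C)+2q .$$
Here $q$ is the irregularity of $\tX$ and $\sigma(C)$ is a sum of local topological invariants. For ${\rm ADE}$ curves $\tau(C)=\sigma(C)$ and $q=0$, which gives back the theorem of \cite{DP}. The equivalence comes from an exact formula for the dimension of the part of $H^{1,1}(\tX)$ that the obvious classes miss. When the log canonical threshold of $C$ is at least $1/2$, this dimension is just the freeness defect of $C$, so $C$ is maximizing if and only if it is free, see Theorem \ref{lc}.

These results are stated in Section 2. They are proved in Section 3, where the formula is obtained for cyclic covers of any smooth projective surface. Section 4 contains examples, among them maximizing curves with all possible exponents and maximizing curves with arbitrarily many quadruple points. In Section 5 we show that the singularities with threshold at least $1/2$ form the largest class, stable under deformation and containing the simple ones, on which free and maximizing curves are the same. Section 6 treats curves of odd degree.

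\section{Maximizing curves with arbitrary singularities}

Let $S=\CC[x,y,z]$ and let $C:f=0$ be a reduced curve of degree $n$. We write $\mu_p$ and $\tau_p$ for the Milnor and Tjurina numbers of a singular point $p$, and $\tau(C)=\sum_p\tau_p$. The minimum of the local log canonical thresholds, also known as the Arnold exponent of $C$, is denoted by $\lct(C)$. Let $\Dz(f)$ be the graded $S$-module of derivations $\theta=a_1\partial_x+a_2\partial_y+a_3\partial_z$ with $\theta f=0$, where $\deg\theta=\deg a_i$. Its initial degree is $\mdr(f)$. Finally, let $N(f)$ be the saturation of the ideal $(f_x,f_y,f_z)$ modulo this ideal.

\begin{definition}
The curve $C$ is \textbf{free with exponents} $(d_1,d_2)$ if $\Dz(f)\cong S(-d_1)\oplus S(-d_2)$. The \textbf{freeness defect} of $C$ is $\nu(C)=\max_j\dim N(f)_j$.
\end{definition}

We need three known facts. For a) see \cite{Dimca1,Ser}, for b) see \cite[Corollary 4.3]{DPop} and \cite{Ser}, and for c) see \cite{duP}.

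\begin{theorem}\label{known}
Let $C:f=0$ be a reduced curve of degree $n$.
\begin{enumerate}
\item[a)] $C$ is free if and only if $\nu(C)=0$. In that case $d_1+d_2=n-1$ and $\tau(C)=(n-1)^2-d_1d_2$.
\item[b)] $\nu(C)=\dim N(f)_{n+k-3}$ for $k=\lceil n/2\rceil$.
\item[c)] $\tau(C)\geq (n-1)(n-1-\mdr(f))$.
\end{enumerate}
\end{theorem}

Let $\cT$ be the sheaf of vector fields tangent to $C$. It is locally free of rank two, with determinant $\cO(3-n)$. There is an exact sequence
$$0\to\cT(k-3)\to\cO(k-2)^3\to\cO(n+k-3)\to\cO_\Sigma\to0,$$
where $\Sigma$ is the Jacobian scheme, of length $\tau(C)$. Hence
\begin{equation}\label{eqH}
H^0(\cT(k-3))=\Dz(f)_{k-2},\qquad H^1(\cT(k-3))=N(f)_{n+k-3}.
\end{equation}
Taking Euler characteristics and using Serre duality, we get for $0<k<n$
\begin{equation}\label{eqN}
\dim N(f)_{n+k-3}=\binom{n+k-1}{2}-3\binom k2-\tau(C)+\dim\Dz(f)_{k-2}+\dim\Dz(f)_{n-k-2}.
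\end{equation}
For the rest of this section let $n=2m\geq4$. The case $k=m$ then reads
\begin{equation}\label{eqnu}
\nu(C)=3m(m-1)+1-\tau(C)+2\dim\Dz(f)_{m-2}.
\end{equation}

We turn to the double plane $X:w^2=f$. It is a normal surface with one singular point over each singular point $p$ of $C$. Let $\tX\to X$ be the minimal resolution, $E_p$ the exceptional set over $p$, and $\epsilon$ the total number of irreducible exceptional curves. Put $q=q(C)=h^{1,0}(\tX)$. The Picard number satisfies $\epsilon+1\leq\rho(\tX)\leq h^{1,1}(\tX)$.

\begin{definition}
We set $\delta(C)=h^{1,1}(\tX)-\epsilon-1$, and we call $C$ \textbf{maximizing} if $\delta(C)=0$. The \textbf{index} of $C$ is $\sigma(C)=\sum_p\sigma_p$, where
$$\sigma_p=\mu_p-2p_g(X,p)+b_1(E_p)$$
and $p_g(X,p)$ is the geometric genus of the singularity of $X$ over $p$.
\end{definition}

So the surface associated with a maximizing curve has maximal Picard number. By Durfee's formulas \cite{Durfee} one has $\sigma_p=\mu_p-\mu_+$, where $\mu_+$ is the positive index of inertia of the Milnor lattice of $(X,p)$. Therefore $\sigma_p$ depends only on the topological type of $(C,p)$. For ${\rm ADE}$ curves $\sigma_p=\mu_p=\tau_p$ and $q=0$, and the next formula shows that our definitions are then those of Persson.

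\begin{proposition}\label{count}
One has $\delta(C)=3m(m-1)+1+2q-\sigma(C)$.
\end{proposition}

\begin{proof}
Every smooth projective surface satisfies $h^{1,1}=\chi_{top}-2\chi(\cO)+2h^{1,0}$. The double plane $X_0$ branched along a smooth curve of degree $2m$ has $h^{1,0}=0$ and $h^{1,1}=3m(m-1)+2$. The claim now follows from
\begin{align*}
\chi_{top}(\tX)&=\chi_{top}(X_0)-\sum_p\mu_p+\epsilon-\sum_pb_1(E_p),\\
\chi(\cO_{\tX})&=\chi(\cO_{X_0})-\sum_pp_g(X,p).\qedhere
\end{align*}
\end{proof}

To compare $\delta(C)$ with $\nu(C)$ we attach two ideals to each singular point. Choose coordinates so that no singular point lies on $z=0$, and put $g=f(x,y,1)$. In the local ring $\cO_p$ let
$$I_p=\big((g_x,g_y):g\big),\qquad \cJ_p=\text{the multiplier ideal of }(\tfrac12-\varepsilon)C,\quad 0<\varepsilon\ll1 .$$
The ideal $I_p$ has colength $\mu_p-\tau_p$, and $\cJ_p=\cO_p$ exactly when $\lct_p(C)\geq1/2$. Consider the finite dimensional spaces
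$$Q=\bigoplus_p\frac{I_p+\cJ_p}{\cJ_p}\ \subset\ W=\bigoplus_p\frac{(I_p:\cJ_p)+\cJ_p}{\cJ_p}.$$
An element $\theta\in\Dz(f)$ induces on the chart $z=1$ the vector field $(a_1-xa_3)\partial_x+(a_2-ya_3)\partial_y$, which sends $g$ to $-na_3g$. Thus $a_3(x,y,1)\in I_p$, and we obtain a linear map
$$\ev:\Dz(f)_{m-2}\to Q,\qquad\theta\mapsto a_3(x,y,1).$$
Put $\kappa(C)=\dim Q/\operatorname{im}(\ev)$ and $\gamma(C)=\dim W/Q$. We can now state our main result.

\begin{theorem}\label{main}
Let $C$ be any reduced plane curve of degree $2m\geq4$. Then
\begin{equation}\label{eqmain}
\delta(C)=\nu(C)+2\kappa(C)+\gamma(C)\qquad\text{and}\qquad\tau(C)-\sigma(C)=\dim Q+\dim W .
\end{equation}
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item[a)] $C$ is maximizing.
\item[b)] $\sigma(C)=3m(m-1)+1+2q$.
\item[c)] $C$ is free with exponents $(m-1-s,m+s)$, where $s(s+1)=\tau(C)-\sigma(C)+2q$.
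\item[d)] $C$ is free and the image of $\ev$ is the whole space $W$.
\end{enumerate}
\end{theorem}

For a large class of singularities the correction terms disappear.

\begin{theorem}\label{lc}
Let $C$ be a reduced plane curve of degree $2m\geq4$ with $\tau(C)=\sigma(C)$. This equality holds whenever $\lct(C)\geq1/2$. Then
$$\delta(C)=\nu(C)\qquad\text{and}\qquad q=\dim\Dz(f)_{m-2}\leq1 .$$
In particular, $C$ is maximizing if and only if it is free, and its exponents are then $(m-1-q,m+q)$.
\end{theorem}

Besides the simple singularities, the condition $\lct(C)\geq1/2$ admits the simple elliptic ones and the hyperbolic ones $T_{2,a,b}$. The latter are not quasi-homogeneous. By Theorem \ref{main}, a free curve with exponents $(m-1,m)$ can be maximizing only if $\tau(C)=\sigma(C)$.

\begin{corollary}\label{cortop}
Let $C$ and $C'$ be reduced curves of degree $2m\geq4$ with the same list of topological types of singularities, and suppose that $q(C)=q(C')$. If $C$ is maximizing, then $C'$ is free. If $\lct(C)\geq1/2$, then $\nu(C)=\nu(C')$.
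\end{corollary}

\begin{proof}
Proposition \ref{count} gives $\delta(C)=\delta(C')$, and the threshold of a plane curve germ depends only on its topological type. Apply Theorems \ref{main} and \ref{lc}.
\end{proof}

For irreducible curves the hypothesis on $q$ is automatic, since $q=0$ by Zariski's theorem \cite{Zar}.

\begin{remark}\label{rkW}
Walther's inequality bounds $\nu(C)$ by the dimension of $\Gr_F^1$ of the $(-1)$-eigenspace in $H^2$ of the Milnor fiber $f=1$. By the proof of Lemma \ref{hodge} below, $\delta(C)$ is the dimension of the weight two part of this space. So \cite{Walther} already gives $\nu(C)\leq\delta(C)$ when there are no classes of weight three. Such classes typically come from non-simple points, for instance quadruple points. The first formula in \eqref{eqmain} removes them from the bound and computes the remaining difference. The second formula makes Wahl's inequality $\tau\geq\mu-2p_g+b_1$ from \cite{Wahl} exact for our double points.
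\end{remark}

\section{Cyclic covers and logarithmic vector fields}

We prepare the proofs in a more general setting. Let $B$ be a smooth projective surface, $H$ a divisor on $B$, and $C\in|eH|$ a non-empty reduced curve, where $e\geq2$. Let $X\to B$ be the associated cyclic cover. It is given locally by $w^e=g$, with $g$ a local equation of $C$, and we denote its group by $G$. Let $X^\circ\subset X$ be the preimage of $B\setminus C$. Fix
$$\alpha=k/e\quad\text{with }0<k<e,\qquad\beta=1-\alpha .$$
A subscript $\alpha$ on a $G$-module denotes the eigenspace on which $G$ acts as it does on $w^{-k}$. For an equivariant resolution $\tX\to X$, let $\Ex\subset H^{1,1}(\tX)$ be the span of the exceptional curves, and put
$$\delta_\alpha=\dim\big(H^{1,1}(\tX)/\Ex\big)_\alpha .$$

Let $\cT$ be the bundle of vector fields on $B$ tangent to $C$, and set $\cF_\alpha=\cT(K_B+kH)$. At each singular point $p$ choose local parameters $u,v$ and an equation $g$. The map $c(\theta)=\theta(g)/g$ sends $\cT_p$ onto $I_p=((g_u,g_v):g)$. Let $\cJ_\alpha$ be the multiplier ideal of $(\alpha-\varepsilon)C$, and define
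$$Q_\alpha=\bigoplus_p\frac{I_p+\cJ_{\alpha,p}}{\cJ_{\alpha,p}},\qquad
\gamma_\alpha=\sum_p\dim\frac{(I_p:\cJ_{\beta,p})+\cJ_{\alpha,p}}{I_p+\cJ_{\alpha,p}} .$$
After trivializing $K_B+kH$ at the singular points, $c$ gives a surjection of sheaves $\cF_\alpha\to Q_\alpha$. Let $\kappa_\alpha$ be the dimension of the cokernel of $H^0(\cF_\alpha)\to Q_\alpha$.

\begin{theorem}\label{general}
With this notation,
$$\delta_\alpha=h^1\big(B,\cT(K_B+kH)\big)+\kappa_\alpha+\kappa_\beta+\gamma_\alpha .$$
The last three terms vanish if $\lct(C)\geq\max(\alpha,\beta)$.
\end{theorem}

As in \cite{Walther}, we compare logarithmic sheaves before and after resolving the singularities. Let $\pi:Y\to B$ be a log resolution of $C$ which is an isomorphism exactly outside the singular points of $C$. Write
$$\Gamma=\pi^*C,\qquad D=\Gamma_{red},\qquad K=K_{Y/B},\qquad\cT_Y=T_Y(-\log D).$$
The divisors
$$A'_\alpha=K-\lfloor\alpha\Gamma\rfloor\ \leq\ A_\alpha=K+D-\lceil\alpha\Gamma\rceil=K-\lfloor(\alpha-\varepsilon)\Gamma\rfloor$$
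are supported on the exceptional locus. We have $\pi_*\cO(A_\alpha)=\cJ_\alpha$, while $\cJ'_\alpha=\pi_*\cO(A'_\alpha)$ is the multiplier ideal of $\alpha C$. The local vanishing theorem \cite[Theorem 9.4.1]{Laz} says that
\begin{equation}\label{eqLV}
R^1\pi_*\cO(A_\alpha)=R^1\pi_*\cO(A'_\alpha)=0 .
\end{equation}
Since $\Omega^1_Y(\log D)\cong\cT_Y(K_Y+D)$, we may define two bundles $\cE'_\alpha\subset\cE_\alpha$ by
\begin{align*}
\cE_\alpha&=\cT_Y(A_\alpha)\otimes\pi^*\cO(K_B+kH)=\Omega^1_Y(\log D)\big(k\pi^*H-\lceil\alpha\Gamma\rceil\big),\\
\cE'_\alpha&=\cT_Y(A'_\alpha)\otimes\pi^*\cO(K_B+kH)=\Omega^1_Y(\log D)\big(k\pi^*H-\lfloor\alpha\Gamma\rfloor-D\big).
\end{align*}
The first lemma uses the standard description of forms on cyclic covers, see \cite[\S3]{EV}.

\begin{lemma}\label{hodge}
\begin{enumerate}
\item[a)] $\delta_\alpha$ is the rank of $\Gr^1_FH^2_c(X^\circ)_\alpha\to\Gr^1_FH^2(X^\circ)_\alpha$. In particular, it depends only on the $G$-variety $X^\circ$.
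\item[b)] $\delta_\alpha$ is the rank of $H^1(Y,\cE'_\alpha)\to H^1(Y,\cE_\alpha)$.
\item[c)] $H^0(Y,\cE_\alpha)=H^0(\tX,\Omega^1)_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\tD=\tX\setminus X^\circ$. The kernel of $H^2(\tX)\to H^2(X^\circ)$ is spanned by the components of $\tD$, and the image of $H^2_c(X^\circ)\to H^2(\tX)$ is the orthogonal of this kernel. The non-exceptional components of $\tD$ are $G$-invariant. So on the $\alpha$-eigenspace the kernel is $\Ex_\alpha$ and the image is $(\Ex^\perp)_\alpha$. The intersection matrix of the exceptional curves is negative definite, hence $H^2(\tX)=\Ex\oplus\Ex^\perp$. It follows that the image of $H^2_c(X^\circ)_\alpha\to H^2(X^\circ)_\alpha$ is $(H^2(\tX)/\Ex)_\alpha$. Now use the exactness of $\Gr_F^1$ on mixed Hodge structures.

b) Take for $\tX$ the minimal resolution of the normalization of $Y$ in $\CC(X)$. The map $\varphi:\tX\to Y$ is toric, locally analytically over $Y$. Hence $\tD$ has normal crossings and $\Omega^1_{\tX}(\log\tD)=\varphi^*\Omega^1_Y(\log D)$. The normalization has rational singularities, so $R^1\varphi_*\cO_{\tX}=0$. Since $\cO(-\tD)=\omega_{\tX}\otimes\varphi^*\omega_Y(D)^{-1}$, Grauert--Riemenschneider vanishing gives $R^1\varphi_*\cO(-\tD)=0$.

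Let $h$ be a rational section of $\cO(k\pi^*H)$. Over an open subset of $Y$, the function $hw^{-k}$ is regular if and only if ${\rm div}(h)\geq\alpha\Gamma$. It vanishes on $\tD$ if and only if, in addition, this inequality is strict along each component of $D$. Therefore
$$\big(\varphi_*\Omega^1_{\tX}(\log\tD)\big)_\alpha=\cE_\alpha,\qquad\big(\varphi_*(\Omega^1_{\tX}(\log\tD)(-\tD))\big)_\alpha=\cE'_\alpha .$$
By Deligne's theory \cite{Del} and duality, the map in a) is the $\alpha$-part of the natural map $H^1(\Omega^1_{\tX}(\log\tD)(-\tD))\to H^1(\Omega^1_{\tX}(\log\tD))$. This proves b).

c) A section of $\cE_\alpha$ is a logarithmic $1$-form on $\tX$ in the $\alpha$-eigenspace. Its residues are constants, and they vanish along the $G$-invariant components of $\tD$. The residue divisor is thus exceptional. It is also homologous to zero, so it is zero and the form is holomorphic.
\end{proof}

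The second lemma is local, and it is the main step.

\begin{lemma}\label{local}
\begin{enumerate}
\item[a)] $\pi_*\cE_\alpha$ is the kernel of $\cF_\alpha\to Q_\alpha$.
\item[b)] The image of $R^1\pi_*\cE'_\alpha\to R^1\pi_*\cE_\alpha$ has length $\dim Q_\beta+\gamma_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a singular point $p$, put $R=\cO_{B,p}$, and replace $B$ by $\Spec R$ and $Y$ by its base change. We drop the index $p$ and the twist by $K_B+kH$. Let $E=\pi^{-1}(p)$ and $V=Y\setminus E=\Spec R\setminus\{p\}$. The module $M=H^1(V,\cO)$ is the injective hull of the residue field of $R$. For an ideal $\mathfrak a$ of finite colength, let $\mathfrak a^\perp\subset M$ be the submodule killed by $\mathfrak a$. By Matlis duality, $\dim\mathfrak a^\perp=\dim R/\mathfrak a$.

\emph{Step 1: two exact sequences.} The form $dg/g$ has a non-zero residue along every component of $D$, so it is a nowhere vanishing section of $\Omega^1_Y(\log D)$. Thus $c:\cT_Y\to\cO_Y$ is surjective. The field $\eta=g_v\partial_u-g_u\partial_v$ is killed by $c$, and contraction with $\eta$ sends $du\wedge dv/g$ to $dg/g$. As a rational section of $\Omega^2_Y(\log D)$, the form $du\wedge dv/g$ has divisor $K+D-\Gamma$. Hence $\ker c=\cO(\Gamma-K-D)\,\eta$. Now
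$$\Gamma-K-D+A_\alpha=\lfloor\beta\Gamma\rfloor=K-A'_\beta,\qquad\Gamma-K-D+A'_\alpha=\lceil\beta\Gamma\rceil-D=K-A_\beta .$$
We obtain two exact sequences, the first contained in the second:
\begin{equation}\label{eqseq}
\begin{aligned}
0\to\cO(K-A_\beta)\to\cT_Y(A'_\alpha)\to\cO(A'_\alpha)\to0,\\
0\to\cO(K-A'_\beta)\to\cT_Y(A_\alpha)\to\cO(A_\alpha)\to0.
\end{aligned}
\end{equation}
On $V$ both restrict to $0\to\cO_V\to\cT|_V\to\cO_V\to0$. The connecting map $R\to M$ of this last sequence has the form $h\mapsto h\xi$ for some $\xi\in M$. Since $H^0(V,\cT)=\cT_p$, the annihilator of $\xi$ is $c(\cT_p)=I$. Comparing dimensions, we get $R\xi=I^\perp$.

\emph{Step 2: cohomology of the kernels.} Let $A$ be $A_\beta$ or $A'_\beta$, and let $\cJ=H^0(Y,\cO(A))\subset R$. The divisor $K-A$ is effective and exceptional, so $H^0(Y,\cO(K-A))=R$. We claim that restriction to $V$ identifies $H^1(Y,\cO(K-A))$ with $\cJ^\perp$.

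Duality with supports \cite[p.~188]{Lip} gives
$$H^i_E(Y,\cO(K-A))\cong\Hom_R\big(H^{2-i}(Y,\cO(A)),M\big).$$
For $i=1$ this is zero by \eqref{eqLV}. The local cohomology sequence therefore becomes
$$0\to H^1(Y,\cO(K-A))\to M\to\Hom_R(\cJ,M)\to0 .$$
The Matlis dual of the surjection is a map of completions $\widehat\cJ\to\widehat R$ whose cokernel has finite length. Since $\Hom(\widehat\cJ,\widehat R)=\widehat R$, this map is multiplication by an element of $\widehat R$, which must be a unit. The claim follows.

\emph{Step 3: conclusion.} By Step 2 and naturality, the connecting maps of \eqref{eqseq} are the restrictions of $h\mapsto h\xi$ to $\cJ'_\alpha$ and to $\cJ_\alpha$. So the submodule $H^0(Y,\cT_Y(A_\alpha))$ of $\cT_p$ is mapped by $c$ onto $I\cap\cJ_\alpha$. It also contains $R\eta$, which is the kernel of $c$ on $\cT_p$. Hence it equals $c^{-1}(\cJ_\alpha)$, and this is a).

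Using \eqref{eqLV} again, the map in b) is the natural map $\cJ_\beta^\perp/\cJ'_\alpha\xi\to(\cJ'_\beta)^\perp/\cJ_\alpha\xi$. Its image is $\Lambda=(\cJ_\beta^\perp+\cJ_\alpha\xi)/\cJ_\alpha\xi$. Note that
$$\cJ_\beta^\perp\cap R\xi=(I+\cJ_\beta)^\perp=(I:\cJ_\beta)\,\xi .$$
So the projection $\Lambda\to M/R\xi$ gives an exact sequence
$$0\to\frac{(I:\cJ_\beta)+\cJ_\alpha}{I+\cJ_\alpha}\to\Lambda\to\frac{\cJ_\beta^\perp}{(I+\cJ_\beta)^\perp}\to0 .$$
The last term has the same dimension as $(I+\cJ_\beta)/\cJ_\beta$. Summing over $p$ gives b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The sheaf $\cG=\cE_\alpha/\cE'_\alpha$ is supported on the exceptional locus. Lemma \ref{hodge} b) and the exact sequence
$$H^1(\cE'_\alpha)\to H^1(\cE_\alpha)\to H^1(\cG)\to H^2(\cE'_\alpha)\to H^2(\cE_\alpha)\to0$$
give
$$\delta_\alpha=-\chi(\cE_\alpha)-h^1(\cG)+h^0(\cE_\alpha)+h^2(\cE'_\alpha).$$
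Let $\lambda$ be the length of $R^1\pi_*\cE_\alpha$. The space $H^1(\cG)$ is the cokernel of $R^1\pi_*\cE'_\alpha\to R^1\pi_*\cE_\alpha$. By Lemma \ref{local} and the Leray spectral sequence,
\begin{gather}
\chi(\cE_\alpha)=\chi(\cF_\alpha)-\dim Q_\alpha-\lambda,\qquad h^1(\cG)=\lambda-\dim Q_\beta-\gamma_\alpha,\notag\\
h^0(\cE_\alpha)=h^0(\cF_\alpha)-\dim Q_\alpha+\kappa_\alpha .\label{eqh0}
\end{gather}
Since $\lfloor\alpha\Gamma\rfloor+\lceil\beta\Gamma\rceil=\Gamma\sim e\pi^*H$, the Serre dual of $\cE'_\alpha$ is $\cE_\beta$. Since $\det\cT=\cO(-K_B-C)$, the Serre dual of $\cF_\alpha$ is $\cF_\beta$. So \eqref{eqh0} for $\beta$ reads
$$h^2(\cE'_\alpha)=h^2(\cF_\alpha)-\dim Q_\beta+\kappa_\beta .$$
Substituting these four expressions, we find
$$\delta_\alpha=-\chi(\cF_\alpha)+h^0(\cF_\alpha)+h^2(\cF_\alpha)+\kappa_\alpha+\kappa_\beta+\gamma_\alpha,$$
which is the stated formula. If $\lct(C)\geq\max(\alpha,\beta)$, then $\cJ_\alpha=\cJ_\beta=\cO_B$ and the last three terms vanish.
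\end{proof}

We can now prove the results of Section 2.

\begin{proof}[Proof of Theorem \ref{main}]
Take $B=\PP^2$, $\deg H=m$, $e=2$ and $\alpha=\beta=1/2$. The quotient of $\tX$ by the involution has quotient singularities and maps birationally onto $\PP^2$. So there are no invariant holomorphic $1$-forms, and the invariant part of $H^2(\tX)/\Ex$ is spanned by the class of a line. Hence $\delta(C)=\delta_{1/2}$, and $q=h^0(\cE_{1/2})$ by Lemma \ref{hodge} c).

We have $\cF_{1/2}=\cT(m-3)$, so $h^1(\cF_{1/2})=\nu(C)$ by \eqref{eqH} and Theorem \ref{known} b). The map $H^0(\cF_{1/2})\to Q_{1/2}$ is $-2m\cdot\ev$. Thus Theorem \ref{general} gives the first formula in \eqref{eqmain}. Equality \eqref{eqh0} becomes
\begin{equation}\label{eqq}
\kappa(C)=\dim Q-\dim\Dz(f)_{m-2}+q .
\end{equation}
Inserting \eqref{eqnu} and \eqref{eqq} into the first formula, we get
$$\delta(C)=3m(m-1)+1+2q-\tau(C)+\dim Q+\dim W .$$
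Comparison with Proposition \ref{count} gives the second formula.

Conditions a) and b) are equivalent by Proposition \ref{count}. Conditions a) and d) are equivalent by the first formula, whose terms are non-negative. In particular a) implies that $C$ is free. Finally, let $C$ be free and write its exponents as $(m-1-s,m+s)$ with $s\geq0$. Theorem \ref{known} a) gives $\tau(C)=3m(m-1)+1+s(s+1)$. By Proposition \ref{count},
$$\delta(C)=\tau(C)-\sigma(C)+2q-s(s+1),$$
so a) and c) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
By \eqref{eqmain}, the equality $\tau(C)=\sigma(C)$ means that $W=0$, and this is clear when $\lct(C)\geq1/2$. If $W=0$, then $\kappa(C)=\gamma(C)=0$ and $\delta(C)=\nu(C)$. Moreover $\pi_*\cE_{1/2}=\cT(m-3)$, which identifies $\Dz(f)_{m-2}$ with $H^0(\tX,\Omega^1)$.

Let $\theta\in\Dz(f)_{m-3}$. Then $z\theta$, $x\theta$, $y\theta$ correspond to holomorphic forms $\omega$, $(x/z)\omega$, $(y/z)\omega$ on $\tX$. All three are closed, so $d(x/z)\wedge\omega=d(y/z)\wedge\omega=0$ and $\omega=0$. Hence $\mdr(f)\geq m-2$.

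Now let $\theta_1,\theta_2\in\Dz(f)_{m-2}$ be non-zero. The determinant of $\theta_1$, $\theta_2$ and the Euler derivation is divisible by $f$ and has degree $2m-3$, so it is zero. Thus $\theta_1$ and $\theta_2$ are proportional over the fraction field of $S$. Each of them has coprime coefficients, because $\mdr(f)\geq m-2$. So they are proportional over $\CC$, and $q\leq1$. The equation $s(s+1)=2q$ then gives $s=q$.
\end{proof}

\section{Examples of maximizing curves with non-simple singularities}

\begin{example}[$M$-curves]
By Theorem \ref{lc}, the $M$-curves of even degree of \cite{JL} are exactly the maximizing curves with $q=1$ whose singularities are simple or simple elliptic. So each of them gives an irregular surface with maximal Picard number. One instance is the Hesse arrangement of $12$ lines, which has $9$ quadruple points, $12$ nodes and exponents $(4,7)$.
\end{example}

\begin{example}[All exponents occur]\label{exall}
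For $a,b\geq1$ put
$$h=\prod_{i=0}^{a-1}(x-iz),\qquad P=yz^{b-1}-x^b,\qquad C:zhP=0 .$$
The derivations $(h/x)(x\partial_x+by\partial_y)$ and $P\partial_y$ are tangent to $C$. By Saito's criterion \cite{KS}, $C$ is free with exponents $(a,b)$. For any divisor $e\geq2$ of $a+b+1$, the cover $X^\circ$ is given by $w^e=h(x,1)(y-x^b)\neq0$. The functions $x,w$ identify it with $(\CC\setminus\{0,\dots,a-1\})\times\CC^*$, and $G$ acts by rotations of the second factor. So $G$ acts trivially on cohomology, and all $\delta_\alpha$ vanish by Lemma \ref{hodge} a). In particular $C$ is maximizing whenever $a+b$ is odd.
\end{example}

\begin{example}[Polynomial automorphisms]
Let $C$ be a maximizing curve containing the line $z=0$, with affine equation $g(x,y)=0$. Let $\Phi$ be any polynomial automorphism of $\CC^2$ such that $g\circ\Phi$ has odd degree. Let $C'$ be the union of the line at infinity and the closure of $g\circ\Phi=0$. The double covers of the complements of $C$ and $C'$ are equivariantly isomorphic. By Lemma \ref{hodge} a) the curve $C'$ is maximizing, and so \emph{$C'$ is free}, whatever its singularities at infinity are. For instance, one may start from $g=xy(x-1)(y-1)(x-y)$, for which $C$ has singularities $4D_4+3A_1$.
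\end{example}

\begin{example}[Many quadruple points]
This construction is modelled on Holzapfel's configuration of elliptic curves on the square of $\CC/\mathbb Z[i]$, see \cite{Hol}. The quotient of $\CC/\mathbb Z[i]$ by multiplication by $i$ is $\PP^1$, with branch points $a,b,c$ of orders $4,4,2$. Multiplication by an odd integer $\ell\geq3$ induces a map $\phi:\PP^1\to\PP^1$ of degree $\ell^2=4j+1$. It is branched only over $a,b,c$, and
$$\phi^*a=a+4\sum_{r=1}^ja_r,\qquad\phi^*b=b+4\sum_{r=1}^jb_r,\qquad\phi^*c=c+2\sum_{r=1}^{2j}c_r .$$
View $\PP^2$ as the space of unordered pairs $\{s,t\}$ of points of $\PP^1$. The diagonal is a conic $\Delta$, and the pairs containing a given point $s$ form a tangent line $L_s$. The curve $\phi(s)=\phi(t)$ is the union of $\Delta$ and a reduced curve $C_0$ of degree $4j$. Set
$$C=\Delta\cup C_0\cup L_a\cup L_c\cup L_{c_1}\cup\dots\cup L_{c_{2j}} .$$
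It has degree $2m$ with $m=3j+2$. Choose local coordinates in which $\phi$ is a power map, and along $\Delta$ use $u=s+t$, $v=st$. The singular points of $C$ are then as follows, where $r\neq r'$.
\begin{center}
\begin{tabular}{llll}
points & equation & type & number\\\hline
$\{a_r,a_{r'}\}$, $\{b_r,b_{r'}\}$ & $s^4-t^4$ & $X_9$ & $j(j-1)$\\
$\{c_r,c_{r'}\}$ & $st(s^2-t^2)$ & $X_9$ & $j(2j-1)$\\
$\{c,c_r\}$ & $st(s-t^2)$ & $D_6$ & $2j$\\
$\{a_r,a_r\}$, $\{b_r,b_r\}$ & $u(u^2-2v)(u^2-4v)$ & $D_6$ & $2j$\\
$\{c_r,c_r\}$ & $uv(u^2-4v)$ & $D_6$ & $2j$\\
$\{a,a_r\}$ & $s(s-t^4)$ & $A_7$ & $j$\\
$\{a,a\}$, $\{c,c\}$ & $v(u^2-4v)$ & $A_3$ & $2$\\
$\{a,c\}$, $\{a,c_r\}$ & $st$ & $A_1$ & $2j+1$
\end{tabular}
\end{center}
Thus $\lct(C)=1/2$ and $\tau(C)=27j^2+27j+7=3m(m-1)+1$.

Suppose that $0\neq\theta\in\Dz(f)_{m-2}=H^0(\cT(m-3))$. The line $L_a$ contains $m$ singular points of $C$, and $\theta$ vanishes at them as a vector field. Since $T_{L_a}(m-3)$ has degree $m-1$, the field $\theta$ vanishes along $L_a$. Dividing by the equation of $L_a$, we see that the curve $C':f'=0$ obtained by deleting $L_a$ has $\mdr(f')\leq m-3$. But $C'$ has quasi-homogeneous singularities, so \cite[Theorem 2.1]{DimSer} gives
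$$\mdr(f')\geq\lct(C')\deg C'-2\geq m-\tfrac52,$$
a contradiction. By \eqref{eqnu} and Theorem \ref{lc}, the curve $C$ is free with exponents $(3j+1,3j+2)$ and maximizing, with $q=0$. It has $3j^2-2j$ quadruple points, each of geometric genus one on $X$. So $\tX$ has maximal Picard number and
$$p_g(\tX)=\binom{m-1}{2}-(3j^2-2j)=\frac{j(3j+7)}2 .$$
\end{example}

\section{Free curves which are not maximizing}

Here we show that the bound $1/2$ in Theorem \ref{lc} is the best possible. Recall Arnold's normal forms
$$E_{12}:\ u^3+v^7+\lambda uv^5,\qquad Z_{11}:\ u^3v+v^5+\lambda uv^4,$$
whose thresholds are $10/21$ and $7/15$. For $\lambda\neq0$ they satisfy $\tau=\mu-1$.

\begin{example}\label{exsextic}
Consider the sextics
$$C_1:(yz-x^2)^3-x^5z=0,\qquad C_2:yz(x^3z-y^4-xy^3)=0 .$$
The singular points of $C_1$ are an $E_8$ at $(0:0:1)$ and an $E_{12}$ at $(0:1:0)$. The latter has equation $u^3-x^7-ux^5=0$, with $u=z-x^2$. The singular points of $C_2$ are a $D_8$ at $(1:0:0)$, a node at $(1:-1:0)$, and a $Z_{11}$ at $(0:0:1)$ with equation $x^3y-y^5-xy^4=0$.

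In both cases $\tau=19$. Theorem \ref{known} c) gives $\Dz(f)_1=0$, so both curves are free with exponents $(2,3)$ by \eqref{eqnu}. At the non-simple point $p$ the ideal $I_p$ is maximal and $\cJ_p$ is proper. Hence $(I_p:\cJ_p)=\cO_p$ and $\gamma(C_i)=1$. So neither curve is maximizing.
\end{example}

\begin{theorem}\label{sharp}
Let $\mathcal S$ be a set of topological types of plane curve singularities which contains the simple ones and is stable under small deformations. The following are equivalent.
\begin{enumerate}
\item[a)] Every free curve of even degree $\geq4$ with singularities in $\mathcal S$ is maximizing.
\item[b)] Every member of $\mathcal S$ has log canonical threshold at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{lc} shows that b) implies a). For the converse, by Example \ref{exsextic} it is enough to deform any germ $g$ of threshold less than $1/2$ to $E_{12}$ or $Z_{11}$.

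By Varchenko's theorem \cite[Theorem 6.40]{KSC}, the threshold of $g$ is the infimum of $({\rm wt}(u)+{\rm wt}(v))/{\rm wt}(g)$ over all local coordinates $u,v$ and all positive weights, where ${\rm wt}(g)$ is the weighted order. So there are coordinates and a number $r\geq1$ such that every monomial $u^iv^j$ of $g$ satisfies $ri+j>2r+2$.

If $r\leq2$, then for $i=0,1,2,3$ we get $j\geq5,4,3,1$ respectively. Hence $4i+3j\geq15$ for all monomials of $g$, and $g+t(u^3v+v^5)$ has type $Z_{11}$ for small $t\neq0$. If $r>2$, then for $i=0,1,2$ we get $j\geq7,5,3$ respectively. Hence $7i+3j\geq21$ for all monomials of $g$, and $g+t(u^3+v^7)$ has type $E_{12}$ for small $t\neq0$.
\end{proof}

\begin{remark}
In general, freeness does not even force the Picard number to be maximal. Let $P_3$ and $P_4$ be general binary forms of degrees $3$ and $4$. The line arrangement $zP_3(x,z)P_4(y,z)=0$ is free with exponents $(3,4)$, by Saito's criterion applied to $P_3\partial_x$ and $P_4\partial_y$. Its double plane is birational to the Kummer surface of a product of two non-isogenous elliptic curves, which has $\rho=18$ and $h^{1,1}=20$.
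\end{remark}

\section{On curves of odd degree}

Let $C:f=0$ be reduced of degree $n=2m+1\geq3$. There is no double plane, but Theorem \ref{general} applies to the surface $X:w^n=f$ in $\PP^3$. The role of the anti-invariant cohomology is taken by an eigenspace whose eigenvalue is closest to $-1$.

\begin{theorem}\label{odd}
Let $C$ be any reduced plane curve of degree $n=2m+1\geq3$, and put $\alpha=(m+1)/n$. Then
$$\delta_\alpha=\nu(C)+\kappa_\alpha+\kappa_{1-\alpha}+\gamma_\alpha .$$
In particular, $\delta_\alpha=0$ implies that $C$ is free. If $\lct(C)\geq\alpha$, then $\delta_\alpha=\nu(C)$, so the converse holds too. The exponents are then $(m-q_\alpha,m+q_\alpha)$, where $q_\alpha=\dim H^{1,0}(\tX)_\alpha\in\{0,1\}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{general} with $H$ a line, $e=n$ and $k=m+1$, and use \eqref{eqH} and Theorem \ref{known} b). This gives everything except the exponents. If $\lct(C)\geq\alpha$, then Lemmas \ref{hodge} c) and \ref{local} a) give $\Dz(f)_{m-1}=H^{1,0}(\tX)_\alpha$. As in the proof of Theorem \ref{lc}, the closedness of holomorphic forms implies $\Dz(f)_{m-2}=0$. So a free curve has either exponents $(m,m)$ and $q_\alpha=0$, or exponents $(m-1,m+1)$ and $q_\alpha=1$.
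\end{proof}

By Example \ref{exall}, the equality $\delta_\alpha=0$ occurs in every odd degree. It differs from the numerical condition $\tau(C)=3m^2+1$ that defines maximizing ${\rm ADE}$ curves of odd degree in \cite{DP}. That condition means freeness with exponents $(m-1,m+1)$, so for $\lct(C)\geq\alpha$ it amounts to $\delta_\alpha=0$ and $q_\alpha=1$.

The last example shows that the hypothesis $\lct(C)\geq\alpha$ cannot be replaced by asking for simple singularities. It also shows that in odd degree the freeness of an ${\rm ADE}$ curve is not a topological property, in contrast with Corollary \ref{cortop}.

\begin{example}
The quintics $C_t:x(xz-ty^2)^2-y^5=0$ are classical, see \cite{Wall}. They are parametrized by $(s^5:s^3:1+ts)$ and form an equisingular family, with an $E_8$ at $s=0$ and an $A_4$ at $s=\infty$. Hence $\tau(C_t)=12$, and \eqref{eqN} gives $\nu(C_t)=\dim\Dz(f)_1$. This is the dimension of the group of projective automorphisms of $C_t$.

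Such an automorphism fixes both cusps, so it acts by $s\mapsto\lambda s$, and it must preserve the span of $s^5$, $s^3$ and $1+ts$. Therefore $\nu(C_0)=1$, while $C_t$ is free for $t\neq0$. The threshold of $E_8$ is $8/15<3/5$, so $Q_{3/5}\neq0$. For $t\neq0$ we have $\Dz(f)_1=0$, and so $\delta_{3/5}\geq\kappa_{3/5}>0$ although the curve is free.
\end{example}

\begin{thebibliography}{00}

\bibitem{Del} P. Deligne, Th\'eorie de Hodge II. \textit{Publ. Math. IH\'ES} \textbf{40}: 5 -- 57 (1971).

\bibitem{Dimca1} A. Dimca, Freeness versus maximal global Tjurina number for plane curves. \textit{Math. Proc. Camb. Philos. Soc.} \textbf{163}: 161 -- 172 (2017).

\bibitem{DP} A. Dimca and P. Pokora, Maximizing curves viewed as free curves. \textit{Int. Math. Res. Not.} \textbf{2023(22)}: 19156 -- 19183 (2023). arXiv:2208.13399.

\bibitem{DPop} A. Dimca and D. Popescu, Hilbert series and Lefschetz properties of dimension one almost complete intersections. \textit{Comm. Algebra} \textbf{44}: 4467 -- 4482 (2016).

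\bibitem{DimSer} A. Dimca and E. Sernesi, Syzygies and logarithmic vector fields along plane curves. \textit{J. \'Ec. Polytech., Math.} \textbf{1}: 247 -- 267 (2014).

\bibitem{DSt} A. Dimca and G. Sticlaru, Line and rational curve arrangements, and Walther's inequality. arXiv:1803.05386 (2018).

\bibitem{duP} A. A. du Plessis and C. T. C. Wall, Application of the theory of the discriminant to highly singular plane curves. \textit{Math. Proc. Camb. Philos. Soc.} \textbf{126}: 259 -- 266 (1999).

\bibitem{Durfee} A. H. Durfee, The signature of smoothings of complex surface singularities. \textit{Math. Ann.} \textbf{232}: 85 -- 98 (1978).

\bibitem{EV} H. Esnault and E. Viehweg, \textit{Lectures on Vanishing Theorems}. DMV Seminar 20, Birkh\"auser, Basel, 1992.

\bibitem{Hol} R.-P. Holzapfel, Complex hyperbolic surfaces of abelian type. \textit{Serdica Math. J.} \textbf{30}: 207 -- 238 (2004).

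\bibitem{JL} M. Janasz and I. Le\'sniak, On the existence of maximizing curves of odd degrees. arXiv:2411.17366 (2024).

\bibitem{KSC} J. Koll\'ar, K. E. Smith and A. Corti, \textit{Rational and Nearly Rational Varieties}. Cambridge University Press, 2004.

\bibitem{Laz} R. Lazarsfeld, \textit{Positivity in Algebraic Geometry II}. Springer, Berlin, 2004.

\bibitem{Lip} J. Lipman, Desingularization of two-dimensional schemes. \textit{Ann. of Math.} \textbf{107}: 151 -- 207 (1978).

\bibitem{Persson} U. Persson, Horikawa surfaces with maximal Picard numbers. \textit{Math. Ann.} \textbf{259}: 287 -- 312 (1982).

\bibitem{KS} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27}: 265 -- 291 (1980).

\bibitem{Ser} E. Sernesi, The local cohomology of the Jacobian ring. \textit{Doc. Math.} \textbf{19}: 541 -- 565 (2014).

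\bibitem{Wahl} J. Wahl, A characterization of quasi-homogeneous Gorenstein surface singularities. \textit{Compositio Math.} \textbf{55}: 269 -- 288 (1985).

\bibitem{Wall} C. T. C. Wall, Highly singular quintic curves. \textit{Math. Proc. Camb. Philos. Soc.} \textbf{119}: 257 -- 277 (1996).

\bibitem{Walther} U. Walther, The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$. \textit{Invent. Math.} \textbf{207}: 1239 -- 1287 (2017).

\bibitem{Zar} O. Zariski, On the linear connection index of the algebraic surfaces $z^n=f(x,y)$. \textit{Proc. Nat. Acad. Sci. USA} \textbf{15}: 494 -- 501 (1929).

\bibitem{Zhang} X. Zhang, On free and nearly free conjecture of rational unibranched projective plane curves. arXiv:2609.24810 (2026).

\end{thebibliography}
\end{document}
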